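\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\PPADS}{\mathsf{PPADS}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\rht}{RHT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Rim-hook cancellation is complete for the involution principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

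\begin{abstract}
If $\la$ is a $k$-core and $\mu$ has a part equal to $k$, then the character
value $\chi^\la_\mu$ is zero, so exactly half of the rim-hook tableaux of shape
$\la$ and content $\mu$ are positive. We prove that this classical identity has
no polynomial-time bijective proof unless $\PPADS=\FP$, a collapse that would give
a polynomial-time algorithm for Nash equilibria. The same holds for the fact that
the Murnaghan--Nakayama sum does not depend on the order of the parts, which is
the step from rectangular to square character matrices in the inversion framework
of Khanna and Loehr. The reason is that the identity is universal: an efficient
involution for it would give an efficient replacement for every application of
the Garsia--Milne involution principle to efficiently computable involutions.
Unconditionally, we show that the involution which the principle itself supplies
can take exponentially many steps and is $\PSPACE$-complete to evaluate.
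\end{abstract}

\maketitle

\noindent\textbf{Keywords:} rim-hook tableaux; Murnaghan--Nakayama rule; cores;
bijective proofs; involution principle; total search problems.

\noindent\textbf{2020 MSC Subject Classifications:} 05A19; 05E10; 20C30; 68Q17.

\section{Introduction}\label{sec:intro}

The transition matrices of symmetric function theory often have entries that are
signed counts of tableaux. An identity among such entries says that certain
tableaux cancel, and a bijective proof must say which ones cancel each other.
For example, the Murnaghan--Nakayama rule expresses the character value
$\chi^\la_\mu$ of $S_n$ as a signed count of rim-hook tableaux of shape $\la$ and
content $\mu$. This count is unchanged when the parts of $\mu$ are rearranged.
In particular, if $\mu$ has a part $k$ and no rim-hook of size $k$ can be removed
from $\la$, then all the tableaux cancel.

Khanna and Loehr~\cite{KL} gave a method for assembling bijective proofs of
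matrix inversion results from local identities. Their involutions for the Kostka
and character matrices run in polynomial time. They concern rectangular matrices,
whose columns are indexed by compositions. To return to the usual square matrices
one needs their \emph{sorting condition}, which says that rearranging the content
does not change a matrix entry. For semistandard tableaux, the Bender--Knuth
involutions~\cite{BK} prove this efficiently. For rim-hook tableaux there is a
bijective proof due to Stanton and White~\cite[Thm.~4]{SW}, and it is natural to
ask for a fast one.

This is a case of a much older question. The involution principle of Garsia and
Milne~\cite{GM} builds a bijection by applying two involutions alternately, with
no useful bound on the number of steps. Once an identity has been proved in this
way, one looks for a direct bijection to replace the iteration. Sometimes the
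search succeeds, as it did for the hook-length formula~\cite{NPS}. Can it always
succeed, at least for the classical identities of the subject?

We show that it cannot, under a standard hypothesis of complexity theory. Our main
result, Theorem~\ref{thm:main}, starts from an arbitrary union of directed paths
and cycles whose successor and predecessor maps are given by Boolean circuits. It
produces a $k$-core $\la$ and a partition $\mu$ with a part $k$ whose tableaux of
one sign are exactly the sources of the graph, and whose tableaux of the other
sign are exactly the sinks. Thus, given one rim-hook tableau, it is
$\PPADS$-complete to find any tableau of the opposite sign. Unless $\PPADS=\FP$,
this rules out every polynomial-time sign-reversing involution, however it is
designed. We know of no earlier result of this kind for a classical tableau
identity.

The closest earlier results are of two types. Ikenmeyer, Pak and
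Panova~\cite{IPP} proved that $|\chi^\la_\mu|$ has no unsigned combinatorial
interpretation unless the polynomial hierarchy collapses. That theorem concerns a
number that is hard to compute, whereas our character values are known to be zero.
Konvalinka and Pak~\cite{KP} proved an exponential lower bound for one particular
iterative bijection, O'Hara's algorithm; see also the survey~\cite{Pak}. The
theory of path-following search problems is due to Papadimitriou~\cite{Pap}, and
V\'egh and von Stengel~\cite{VvS} study the search for an object of opposite sign
in general pivoting systems. For the use of the involution principle with
rim-hook tableaux, see~\cite{GN}.

Section~\ref{sec:framework} states the main theorem. Its proof is a chain of four
translations. Section~\ref{sec:deriv} turns circuits into a sequence of Boolean
formulas related by local cancellations. Section~\ref{sec:network} turns that
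sequence into a network of switches, Section~\ref{sec:levels} turns the network
into a labeling problem on a bipartite graph, and Section~\ref{sec:abacus} places
the graph on an abacus. Sections~\ref{sec:app1}--\ref{sec:app3} apply the theorem
to cores, to the sorting condition and orthogonality, and to the involution
principle itself. The proof of the main theorem needs only the abacus description
of rim-hooks.

\section{General Framework}\label{sec:framework}

\subsection{Notation and Definitions}

For a partition $\la$ of $n$ and a composition $\al=(\al_1,\ldots,\al_q)$ of $n$,
a \emph{rim-hook tableau} of shape $\la$ and content $\al$ builds the diagram of
$\la$ from the empty diagram by adding rim-hooks of sizes $\al_1,\ldots,\al_q$ in
this order. A rim-hook occupying $r$ rows has sign $(-1)^{r-1}$, and the sign of a
tableau is the product of the signs of its rim-hooks. Write $\rht(\la,\al)$ for
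the set of these tableaux and $\chi^\la_\al$ for the sum of their signs. A
\emph{$k$-core} is a partition with no removable rim-hook of size $k$.

A \emph{core triple} $(\la,\mu,k)$ consists of a $k$-core $\la$ of some size $n$
and a partition $\mu$ of $n$ with a part $k$. Let $\mu^\circ$ be the composition
obtained by moving one such part to the end. Then $\rht(\la,\mu^\circ)$ is empty.
Partitions and tableaux are given by their diagrams, so ``polynomial time'' means
polynomial in $n$. For a statement $Q$, let $\chi(Q)$ be $1$ if $Q$ is true and
$0$ otherwise.

\subsection{Assignments and Collisions}\label{subsec:assign}

Fix $N\geq\ell(\la)$. Place beads $0,1,\ldots,N-1$ on the nonnegative integers,
with bead $j$ at position $j$. The numbers $\la_i+N-i$, for $1\leq i\leq N$, are
the \emph{targets}. An \emph{assignment} gives each part of $\al$ to a bead, so
that the beads end up on all the targets when each one jumps forward by each of
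its parts. Equal parts are regarded as distinguishable. The \emph{sign} of an
assignment is the sign of the permutation that sorts the final positions.

Perform the jumps in the order listed in $\al$. A \emph{collision} occurs when a
bead lands on another bead. We use two standard facts about abaci
\cite[\S2.7]{JK}, \cite{Loehr}. First, $\rht(\la,\al)$ is identified, preserving
signs, with the set of assignments having no collision. Second, $\la$ is a
$k$-core if and only if $p-k$ is a target whenever $p\geq k$ is a target.

Define $\iota_\al$ on assignments as follows. If there is no collision, do
nothing. Otherwise, let the two beads in the first collision exchange all their
later parts. This is an involution with fixed set $\rht(\la,\al)$, and it reverses
the sign of every other assignment. The signed set of assignments does not depend
on the order of the parts. Therefore
\begin{equation}\label{eq:sort}
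 \chi^\la_\al=\chi^\la_\be\quad\mbox{whenever $\be$ is a rearrangement of $\al$,}
\end{equation}
and in particular
\begin{equation}\label{eq:core}
 \sum_{T\in\rht(\la,\mu)}\sgn(T)=0\quad\mbox{for every core triple $(\la,\mu,k)$.}
\end{equation}

\begin{example}
The $2$-core $\la=(2,1)$ has two tableaux of content $\mu=(2,1)$. One begins with
a horizontal domino and is positive. The other begins with a vertical domino and
is negative. There is no tableau of content $\mu^\circ=(1,2)$.
\end{example}

\subsection{The Main Theorem}

Let $\sS,\sP:\{0,1\}^m\to\{0,1\}^m$ be given by Boolean circuits. Let
$\Gamma(\sS,\sP)$ be the directed graph on $\{0,1\}^m$ with an arc $X\to Y$
whenever $\sS(X)=Y$ and $\sP(Y)=X$. A \emph{source} is a vertex with no incoming
arc, and a \emph{sink} is a vertex with no outgoing arc. Every component is a
path or a cycle, so there are equally many sources and sinks.

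The problem \textsc{Sink} asks for a sink, given circuits with
$\sP(0)=0\neq\sS(0)$; this condition makes $0$ a source. The class $\PPADS$
consists of the total search problems that reduce to \textsc{Sink} in polynomial
time~\cite{Pap,BCEIP}. It contains $\PPAD$, and hence the problem of finding a
Nash equilibrium of a two-player game~\cite{Pap}. We write $\PPADS=\FP$ for the
statement that all these problems can be solved in polynomial time.

\begin{theorem}\label{thm:main}
Given circuits $\sS$ and $\sP$, one can construct in polynomial time a core triple
$(\la,\mu,k)$ with the following property. The tableaux of one sign in
$\rht(\la,\mu)$ are in bijection with the sources of $\Gamma(\sS,\sP)$, and the
tableaux of the other sign are in bijection with the sinks. Both bijections and
their inverses are computable in polynomial time.
\end{theorem}

The theorem requires more than a simulation of paths by tableaux. We must control
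\emph{every} tableau of the given shape and content, since one unintended tableau
could be an easy partner for a given one.

\section{Step 1: Derivations of Boolean Formulas}\label{sec:deriv}

The first step breaks the equality between sources and sinks into cancellations
that each flip one bit.

\subsection{Legal Steps}

Fix a finite set of Boolean variables, one of which is called $s$. A
\emph{valuation} $x$ gives each variable $z$ a value $x_z\in\{0,1\}$, and we put
$|x|=\sum_z x_z$. A \emph{clause} is a nonempty disjunction of literals on distinct
variables. A \emph{formula} is a set of clauses, and its \emph{solutions} are the
valuations satisfying all of them. Passing from $\Phi$ to $\Phi\cup\{C\}$, or
back, is a \emph{legal step} if one of the following holds.
\begin{itemize}
\item[(I)] Every solution of $\Phi$ satisfies $C$.
\item[(P)] A specified variable $z$, the \emph{pivot}, does not occur in $C$ and has
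this property: if a valuation violates $C$ and satisfies the clauses of $\Phi$ not
involving $z$, then it satisfies every clause of $\Phi$ by a literal not
involving $z$.
\end{itemize}
In case (P), the solutions of $\Phi$ that violate $C$ cancel in pairs by flipping
$z$. So legal steps preserve the sum of $(-1)^{|x|}$ over all solutions. A
\emph{derivation} is a sequence of legal steps that starts from the empty formula.
Note that steps of type (I) can replace a formula by any formula with the same
solutions: add the new clauses, then delete the old ones. Our use of these rules
is modeled on extended resolution and blocked clauses~\cite{Kul}.

\subsection{A Derivation for Sources and Sinks}

\begin{lemma}\label{lem:deriv}
Given $\sS$ and $\sP$, one can construct in polynomial time a derivation whose
last formula has one solution for each sink of $\Gamma(\sS,\sP)$, one solution for
each source, and no others. The sign $(-1)^{|x|}$ takes one value on all the sinks
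and the opposite value on all the sources. The correspondence is computable in
polynomial time in both directions.
\end{lemma}
\begin{proof}
A \emph{register} $u$ is a pair of variables $u^0,u^1$. Its \emph{exclusion clause}
is $\neg u^0\vee\neg u^1$. The register \emph{holds $b$} if $u^b=1$ and $u^{1-b}=0$,
and it is \emph{full} if it holds $0$ or $1$. Take a circuit of fan-in at most two,
with inputs $X,Y\in\{0,1\}^m$, that computes $\sS(X)$ from $X$ alone, computes
$\sP(Y)$ from $Y$ alone, and then computes
\[ e_0=\chi(Y=\sS(X)),\qquad e_1=\chi(X=\sP(Y)). \]
Besides $s$, we use one register for each input and each gate of this circuit, and
$m$ further registers $V=(V_1,\ldots,V_m)$.

For $\sigma\in\{0,1\}$, let $\gamma_\sigma$ be the literal on $s$ that is false when
$s=\sigma$. Given distinct registers $u,y_1,\ldots,y_r$ with $r\leq2$ and a Boolean
function $\phi$, the \emph{$\sigma$-definition} $u=\phi(y_1,\ldots,y_r)$ is the set
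of clauses
\begin{equation}\label{eq:def}
 \gamma_\sigma\vee\neg y_1^{b_1}\vee\cdots\vee\neg y_r^{b_r}\vee u^{\phi(b)}
 \qquad(b\in\{0,1\}^r).
\end{equation}
Suppose $\Phi$ contains all the exclusion clauses, and every other clause of $\Phi$
involving $u$ contains $\gamma_{1-\sigma}$. We claim that the
clauses~\eqref{eq:def} can be added one at a time by legal steps, and hence also
removed in the reverse order. For the clause indexed by $b$, use the pivot
$z=u^{1-\phi(b)}$. A valuation violating this clause has $s=\sigma$, $u^{\phi(b)}=0$,
and $y_i^{b_i}=1$ for all $i$. So the exclusion clause of $u$ is satisfied by
$\neg u^{\phi(b)}$, and every clause containing $\gamma_{1-\sigma}$ is satisfied by
that literal. A clause~\eqref{eq:def} with index $b'\neq b$ is satisfied by
$\neg y_i^{b'_i}$ for any $i$ with $b'_i\neq b_i$, because of the exclusion clause of
$y_i$. This proves the claim. The derivation now has five phases.

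\emph{Phase 1.} Add all the exclusion clauses and the clauses $V_i^0\vee V_i^1$,
using the pivot $s$. This is legal because no clause involves $s$ yet.

\emph{Phase 2.} Add $0$-definitions, in topological order, for $X=V$, then for the
gates computing $\sS(X)$, then for $Y=\sS(X)$, and then for the remaining gates.
Next add $1$-definitions for $Y=V$, for the gates computing $\sP(Y)$, for
$X=\sP(Y)$, and for the remaining gates. The claim applies each time.

\emph{Phase 3.} Let $\Psi$ consist of the exclusion clauses, clauses saying that
$X$ and $Y$ are full, the clauses~\eqref{eq:def} for all gates with the literal
$\gamma_\sigma$ omitted, and the two clauses $\gamma_0\vee e_0^1$ and
$\gamma_1\vee e_1^1$. Replace the current formula by $\Psi$ together with the
$0$-definitions $V=X$ and the $1$-definitions $V=Y$. The two formulas have the same
solutions. Each says that all registers are full, that all gates are correct, and
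that either $s=0$, $V=X$, $Y=\sS(X)$, or else $s=1$, $V=Y$, $X=\sP(Y)$.

\emph{Phase 4.} Use the claim to remove the definitions of $V$, and then to add the
$0$-definitions and $1$-definitions $V_i=0$. Replace these by the equivalent unit
clauses $V_i^0$.

\emph{Phase 5.} Add $\neg e_0^1\vee\neg e_1^1$ with pivot $s$. The only clauses
involving $s$ are the two clauses $\gamma_\sigma\vee e_\sigma^1$, and they are
satisfied by $e_\sigma^1$ when the new clause is violated.

A solution of the last formula is determined by $s$, $X$ and $Y$. If $s=0$, the
condition is $Y=\sS(X)$ and $\sP(Y)\neq X$, so the solution records a sink $X$. If
$s=1$, it likewise records a source $Y$. All registers are full, so $|x|$ equals
$s$ plus the number of registers.
\end{proof}

\section{Step 2: Switch Networks}\label{sec:network}

The second step builds a machine in which a single mark moves back and forth
through a derivation. The five-port switch below, and the idea of evaluating a
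clause with one switch per literal, come from work on reversible systems by
Tsukiji and Hagiwara~\cite{TH} and by Demaine, Hearn, Hendrickson and
Lynch~\cite{DHHL}. Those papers follow the signal from a chosen starting state.
Here we need a machine in which \emph{all} consistent states behave well.

\subsection{Switches, Wires and Positions}

A \emph{switch} has a state $(\xi,g)\in\{0,1\}^2$. We call $\xi$ its
\emph{setting}, and call the switch \emph{busy} if $g=1$. It has five \emph{ports}
$c,d,g,t_0,t_1$. Denoting the value of a port by its name, we put
\[ c=d=\xi,\qquad t_0=g(1-\xi),\qquad t_1=g\xi. \]
The \emph{control} ports are the input $c$ and the output $d$, and $t_0,t_1$ are the
\emph{tracks}. In a \emph{split}, $g$ is an input and the tracks are outputs. In a
\emph{merge}, the tracks are inputs and $g$ is an output. In both cases we have the
conservation laws $g=t_0+t_1$ and $c=d$. A port may be \emph{reversed}: an input
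becomes an output or vice versa, and its value $v$ is replaced by $1-v$. A
\emph{stop} is a device with one input of value $0$. A \emph{plug} is a device with
one output of value $0$.

A \emph{network} is a collection of these devices, with a bijection from outputs
to inputs. Each matched pair is a \emph{wire}, whose \emph{tail} is the output and
whose \emph{head} is the input. A \emph{position} gives each switch a state so that
one \emph{marked} wire has tail value $1$ and head value $0$, while every other
wire has equal values at its two ends. A position is \emph{final} if the marked
wire enters a stop. It is \emph{jammed} if the marked wire is attached to a control
port of a busy switch, or to the track $t_{1-\xi}$ of a merge with setting $\xi$.

The \emph{parity} of a switch is the sum modulo $2$ of its setting, the values of
all its inputs, and the value of its port $g$, with values taken after any
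reversals. The parity of a position is the sum of the parities of its switches.

\begin{lemma}\label{lem:network}
Given a derivation, one can construct in polynomial time a network that has at
least one position and has no jammed position. Its final positions all have the
same marked wire, and they correspond bijectively to the solutions $x$ of the last
formula. The correspondence is computable in polynomial time in both directions,
and the parity of the position for $x$ is $|x|$ plus a constant.
\end{lemma}

\subsection{Turnstiles}

An \emph{entry turnstile} is a split with $g$ and $t_0$ reversed. We rename its
input $p=1-t_0$ and its outputs $a=1-g$ and $r'=t_1$. An \emph{exit turnstile} is a
merge with $g$ and $t_0$ reversed. We rename its output $p'=1-t_0$ and its inputs
$b=1-g$ and $r=t_1$. The four states of these devices are described by
\begin{equation}\label{eq:turn}
 p\geq\xi\geq r',\quad a=p-r'\qquad\mbox{and}\qquad p'\geq\xi\geq r,\quad b=p'-r.
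\end{equation}
Arrange the ports other than $a$ and $b$ in three groups: first $p$ or $p'$, then
the control ports, then $r'$ or $r$. The definition of jamming gives the following
rule.
\begin{itemize}
\item[$(*)$] A mark at $a$ or $b$ does not jam a turnstile. Neither does a mark at
another port, provided that the ports in earlier groups have value $1$ and those in
later groups have value $0$.
\end{itemize}

\subsection{Construction of the Network}

A \emph{test} is a copy of a clause with an ordering of its literals. We convert
the derivation into a list of \emph{events}. Each test is \emph{imposed} at one
event, is \emph{lifted} at a later event, and is \emph{in force} in between.

For a step of type (I) that adds or deletes $C$, impose or lift a test for $C$. For
a step of type (P) with pivot $z$, first treat each clause of $\Phi$ that involves
$z$: impose a new test for it that lists the literal on $z$ last, and lift the old
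test. Then impose an extra test for $C$, said to be \emph{pivoted at $z$}; impose or
lift the usual test for $C$; and lift the pivoted test. All tests that are not
pivoted are \emph{ordinary}. After the last step make a \emph{cut} in the list, and
after the cut lift all remaining tests.

No two pivoted tests are in force at the same time. At any event before the cut,
belonging to a test $j$ with clause $C_j$, the other tests in force have these
properties.
\begin{itemize}
\item[(E1)] If $j$ is ordinary, their clauses imply $C_j$.
\item[(E2)] If $j$ is pivoted at $z$, their clauses satisfy (P) for $C_j$ and $z$,
and those tests that involve $z$ list it last.
\end{itemize}
(When another test for $C_j$ is in force, both (I) and (P) hold trivially.)

The wires of the network form test blocks, variable blocks, and a clock. A line of
wires \emph{passes the control} of a switch if it enters at $c$ and resumes at $d$.

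\smallskip
\emph{The block $\mcB_j$ of a test $j$ with literals $\ell_1,\ldots,\ell_q$.} Take an
entry turnstile $E_j$ with ports $p_j,a_j,r_j'$ and an exit turnstile $E'_j$ with
ports $p'_j,b_j,r_j$. Take splits $U_1,\ldots,U_q$ and merges $M_1,\ldots,M_{q-1}$. We
call $U_i$ and $M_i$ \emph{readers} of the variable in $\ell_i$. Their \emph{true
track} is $t_1$ if $\ell_i$ is a positive literal and $t_0$ if not, and the other
track is the \emph{false track}. Let $o_q$ be the true track of $U_q$, and for $i<q$
let $o_i$ be the port $g$ of $M_i$.

Join $a_j$ to the port $g$ of $U_1$, and join $o_1$ to $b_j$. For $i<q$, join the
false track of $U_i$ to the port $g$ of $U_{i+1}$, join the true track of $U_i$ to
the true track of $M_i$, and join $o_{i+1}$ to the false track of $M_i$. The
\emph{failure wire} leaves the false track of $U_q$. It enters a stop if $j$ is
ordinary, and it enters the track $t_0$ of a new merge $D_j$ if $j$ is pivoted.

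\smallskip
\emph{The block $\mcB_z$ of a variable $z$.} Let $j_1,\ldots,j_h$ be the tests pivoted
at $z$, in chronological order. For $z=s$, begin this list with an extra index $0$,
which has a merge $D_0$ whose track $t_0$ is reversed. Take an exit turnstile $R_z$.
Run a line from a plug through $D_{j_h},\ldots,D_{j_1}$ in this order, entering each
at $t_1$ and resuming at $g$, and end it at the port $b$ of $R_z$. Run a second line
from the port $p'$ of $R_z$. It passes the controls of all readers of $z$, then
passes the control of $R_z$, and ends at the port $r$ of $R_z$.

\smallskip
\emph{The clock.} This line begins at the reversed track of $D_0$, passes the control
of $D_0$, and then visits the events in order. When $j$ is imposed, it enters $p_j$
and resumes at $p'_j$. When $j$ is lifted, it passes the control of $E'_j$, then
passes the control of $E_j$, then enters $r_j$ and resumes at $r'_j$; if $j$ is
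pivoted, it next passes the control of $D_j$. At the cut it enters a stop and
resumes from a plug. It ends at another stop.

\subsection{Proof of Lemma~\ref{lem:network}}

One position is obtained by giving the tail of the first clock wire the value $1$
and all other ports the value $0$. Now consider an arbitrary position.

\smallskip
\emph{Step 1: locating the mark.} If $j$ is pivoted or $j=0$, let $f_j$ be the value,
before reversal, of the track $t_0$ of $D_j$. If $j$ is ordinary, let $f_j=0$. The
conservation laws and~\eqref{eq:turn} give
\[ a_j-b_j-f_j=\chi(\mbox{the mark is in }\mcB_j),\qquad
   f_{j_1}+\cdots+f_{j_h}=\chi(\mbox{the mark is in }\mcB_z), \]
where $j_1,\ldots,j_h$ is the list for $z$. Put $\theta_j=a_j-b_j$ for each test, and
$\theta_0=f_0$. If the mark is on the clock, then every $\theta_j$ is $0$. Otherwise
one $\theta_j$ is $1$ and the rest are $0$.

\smallskip
\emph{Step 2: the clock is monotone.} By~\eqref{eq:turn},
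\[ (p_j-p'_j)+(r_j-r'_j)=\theta_j. \]
We claim that both differences are nonnegative. Values never increase along a wire
or through a control, so $\xi(E'_j)\geq\xi(E_j)\geq r_j$. If $p_j=0$, then
$\xi(E_j)=0$, so $r_j=r'_j=0$ and the first difference is $\theta_j$. If $r'_j=1$, then
both settings are $1$, so $p_j=p'_j=1$ and the second difference is $\theta_j$. This
proves the claim.

Hence the values weakly decrease along each of the two pieces of the clock. They
all vanish after the cut. Before the cut, they start at $1-\theta_0$ and end at $0$.
So there is a \emph{present moment} before the cut, with all earlier clock values
equal to $1$ and all later ones equal to $0$. It is the marked clock wire, or an
event of the test $j$ with $\theta_j=1$, or the very beginning if $\theta_0=1$. A test
$i$ with $\theta_i=0$ has $a_i=b_i=1$ if it is in force at this moment, and has
$a_i=b_i=0$ otherwise.

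\smallskip
\emph{Step 3: the test blocks.} Let $x_z$ be the setting of $R_z$. All readers of $z$
have setting $x_z$ unless the mark is in $\mcB_z$. Each block $\mcB_i$ is acyclic. By
conservation, its wires with tail value $1$ form a single path from $a_i$, which is
empty if $a_i=0$, and its busy readers lie on this path. Unless it ends early at the
mark, the path visits $U_1,U_2,\ldots$ until it meets a split whose setting makes
its literal true, and then goes through the merges to $b_i$. If there is no such
split, it takes the failure wire.

\smallskip
\emph{Step 4: there is no jam.} We distinguish three cases.

\emph{Case 1: the mark is on the clock.} The turnstiles of the tests are not jammed,
by $(*)$ and Step~2. No $D_j$ is busy, since every $f_j$ is $0$. If the first clock
wire is marked, then $D_0$ has setting $0$, so the mark at its track $t_0$ causes no
jam.

\emph{Case 2: the mark is in a test block $\mcB_j$.} All readers agree with $x$. Since
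$U_i$ and $M_i$ have the same setting, the path of Step~3 enters each merge $M_i$ on
the track selected by its setting. Only the failure wire remains to be considered.
If it is marked, then $x$ violates $C_j$, while $x$ satisfies every other test in
force by Step~3. By (E1), $j$ is pivoted. The control of $D_j$ comes after the
present moment, so its setting is $0$ and there is no jam.

\emph{Case 3: the mark is in a variable block $\mcB_z$.} Let $j$ be the index with
$f_j=1$. A marked wire on the first line of $\mcB_z$ has tail value $1$, so it lies
beyond $D_j$. It leaves a port $g$, and it enters either the port $b$ of $R_z$ or the
track $t_1$ of some $D_{j'}$ with $j'$ earlier than $j$. The control of such a
$D_{j'}$ precedes the present moment, so its setting is $1$ and there is no jam.

Suppose the mark is on the second line. The values weakly decrease along this line,
so $R_z$ is not jammed by $(*)$. It remains to show that no reader of $z$ is busy.
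If $j=0$, this holds because no test is in force. Otherwise, the readers of all
variables other than $z$ agree with $x$. So $x$ violates $C_j$, which does not involve
$z$, and satisfies all other tests in force that do not involve $z$. By (E2), each
test in force that involves $z$ lists it last and has an earlier literal that is
true. Its path therefore avoids the last split, which is its only reader of $z$.

\smallskip
\emph{Step 5: the final positions.} By Step~2 and Case~2, the only stop that a marked
wire can enter is the one at the cut. In such a position, $x$ satisfies every test
in force, so it is a solution of the last formula. Conversely, a solution $x$
determines exactly one such position. The clock determines the states of all
$E_j$, $E'_j$ and $D_j$. Each $R_z$ has setting $x_z$ and $b=0$. The states of the
readers are given by Step~3.

Finally, a switch with no reversed port has parity $2\xi+2g\equiv0$. An entry
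turnstile has parity $2\xi+p+a\equiv r'$, and an exit turnstile has parity
$2\xi+2b+r\equiv r$. In a final position, the states of $D_0$, $E_j$ and $E'_j$ do not
depend on $x$, while $R_z$ has $r=x_z$. So the parity is $|x|$ plus a constant.
\qed

\section{Step 3: Levels on a Bipartite Graph}\label{sec:levels}

The third step realizes each switch by three permutations of a three-element set.

\subsection{Configurations}

Consider a simple bipartite graph with \emph{left} and \emph{right} nodes, and with
an integer \emph{shift} $c_e$ on each edge. A \emph{configuration} chooses, at each
node $w$, a bijection from the edges at $w$ to the \emph{levels}
$0,1,\ldots,\deg(w)-1$. We require that there be one \emph{marked} edge such that
every edge $e$ satisfies
\begin{equation}\label{eq:level}
 (\mbox{right level of }e)=(\mbox{left level of }e)+c_e+\chi(e\mbox{ is marked}).
\end{equation}
Fix an ordering of the edges at each node. The \emph{sign} of a configuration is the
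product of the signs of its bijections. A configuration is \emph{left-extreme} if
the marked edge has the top level at its left node, and \emph{right-extreme} if the
marked edge has level $0$ at its right node.

\subsection{The Graph of a Network}

Replace each switch by a left node $H$ and right nodes $K_0,K_1$, joined by edges
$h_i=HK_i$ of shift $0$. Replace each stop and each plug by a right node. Replace each
wire by a path of $8$ or $9$ edges, whichever makes the graph bipartite. Each end of
each edge on such a path gets a \emph{window} of two consecutive integers. The
window is $\{0,1\}$ at an inner node of the path or at a plug, and it is $\{-1,0\}$
at a stop. The ports of a switch, named as before reversal, are attached as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
 & $g$ & $t_i$ & control ports \\ \hline
split & at $H$, window $\{0,1\}$ & at $K_i$, window $\{0,1\}$
      & $c$ at $K_0$, $d$ at $K_1$, windows $\{1,2\}$ \\
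merge & at $H$, window $\{1,2\}$ & at $K_i$, window $\{1,2\}$
      & $d$ at $K_0$, $c$ at $K_1$, windows $\{0,1\}$
\end{tabular}
\end{center}
The shift of an edge on a wire is the bottom of its right window minus the bottom of
its left window.

\begin{lemma}\label{lem:levels}
The graph of the network in Lemma~\ref{lem:network} has at least one configuration
and has no left-extreme configuration. Its right-extreme configurations correspond
bijectively to the final positions. Up to a constant sign, a position of parity
$\pi$ corresponds to a configuration of sign $(-1)^\pi$.
\end{lemma}
\begin{proof}
Call a port \emph{open} if it is an input of value $0$ or an output of value $1$.
This notion is unaffected by reversal. An unmarked wire has one open port, and the
marked wire has two. Call an end of an edge \emph{open} if it has the lower level of
its window at a left node, or the upper level of its window at a right node.

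Suppose that $h_0$ and $h_1$ are unmarked and that all five ports of a switch have
levels in their windows. The level of $h_i$ then determines both port levels at
$K_i$. There are four possibilities at $H$, and we match them with the states
$(\xi,g)$ by the following table of the levels of $g,h_\xi,h_{1-\xi}$.
\begin{center}
\begin{tabular}{c|c|c}
 & not busy & busy \\ \hline
split & $0,1,2$ & $1,0,2$ \\
merge & $2,1,0$ & $1,2,0$
\end{tabular}
\end{center}
Comparison with the table of windows shows that the two meanings of ``open'' agree at
every port. They also agree at stops, which are always open, and at plugs, which
never are.

Call a configuration \emph{regular} if its marked edge lies on a wire and has both
levels in their windows. An unmarked edge of a wire always has both levels in their
windows, because one of its ends is an inner node. Such an edge has exactly one open
end, and each inner node has exactly one open edge-end. The marked edge of a regular
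configuration has two open ends. Therefore a regular configuration is the same thing
as a position together with a choice of one edge on its marked wire. In particular,
configurations exist. A regular configuration is never left-extreme, and it is
right-extreme exactly when its marked edge ends at a stop.

If the marked edge is some $h_i$, then its levels are $0,1$ or $1,2$, and the
configuration is not extreme. We show that there are no other configurations. The
marked edge of such a configuration would have a level just above its right window
or just below its left window. This leaves two cases.

\emph{Case 1: at some $K_i$, the port with window $\{0,1\}$ has level $2$.} Then the
other port at $K_i$ has level $1$, and $h_i$ has level $0$. Exchange the levels of
the two ports. The result is a regular configuration, marked at the port with window
$\{1,2\}$. In a split, this is a control port and the switch is busy. In a merge, it
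is the track $t_i$ and the setting is $1-i$. Either way the position is jammed.

\emph{Case 2: the port $g$ of a merge has level $0$.} Choose $i$ so that $h_i$ has
level $1$ and $h_{1-i}$ has level $2$. The control port at $K_i$ has level $0$. Raise
$g$ to $1$, lower $h_i$ to $0$ at both ends, and raise this control port to $1$. The
result is a regular configuration, marked at a control port of a busy switch.

Both cases contradict Lemma~\ref{lem:network}. It remains to compare the signs of the
right-extreme configurations, all of which have the same marked edge. Making a switch
busy applies a transposition at two nodes. Changing the setting of a switch that is
not busy applies a transposition at three nodes. So a switch contributes $(-1)^\xi$,
up to a constant. An unmarked wire of value $v$ with $n'$ inner nodes contributes
$(-1)^{vn'}$, up to a constant. Modulo $2$, $n'$ is one more than the number of ports
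$g$ on the wire, because these are the only ports at left nodes. The sum of all these
exponents is the parity of the position, up to a constant.
\end{proof}

\subsection{Heights}

We will need integer \emph{heights} $y(w)$ between $15$ and $87$ such that
\begin{equation}\label{eq:height}
 \delta_e:=y(v)-y(u)+4c_e\in\{1,2,3\}\quad\mbox{for each edge $e=uv$ with $u$ on the left.}
\end{equation}
Give height $50$ to each node $H$, and height $52$ to each $K_i$, stop and plug. Then
$\delta_{h_i}=2$. Along a wire, \eqref{eq:height} prescribes the alternating sum of
the numbers $\delta_e$. Only the two end edges can have nonzero shifts, and these are
$\pm1$. So the prescribed sum differs by at most $8$ from the sum obtained by taking
every $\delta_e=2$. Correct it by changing at most eight of the $\delta_e$ by one
each. The resulting heights of the inner nodes differ from $50$ or $52$ by at most
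$35$.

\section{Step 4: Rim-Hook Tableaux}\label{sec:abacus}

In the last step, nodes become runners of an abacus and edges become parts of $\mu$.
The part $k$ plays the role of the mark. The encoding by digits is of the kind used
for numerical matching problems in~\cite{GJ}.

\subsection{The Shape and the Content}

Number the nodes $1,\ldots,L$, and give node $i$ the \emph{label} $\nu(i)=2Li^2+i$.
The sum $\nu(i)+\nu(j)$ determines $i+j$ and $i^2+j^2$, and hence the multiset
$\{i,j\}$. Put $\epsilon(w)=0$ for left nodes and $\epsilon(w)=1$ for right nodes. For
a large integer $B$, define
\[ k=4B^4,\qquad [w,a]=\bigl(y(w)+4a\bigr)B^4+\nu(w)B^3+\epsilon(w)B^2+B. \]
The numbers $[w,a]$ with $0\leq a<\deg(w)$ are the \emph{left sites} or \emph{right
sites}, according to the side of $w$. The numbers $[v,a]$ with $v$ a right node,
$a<0$ and $y(v)+4a\geq0$ are the \emph{tower sites}. List the left sites and the tower
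sites together as $Q_0,\ldots,Q_{N-1}$. The number $N$ does not depend on $B$, and we
take $B=10N^2\nu(L)$.

Let $\la$ be the partition whose targets, for $N$ beads, are the right sites and the
tower sites. Since $[v,a]-k=[v,a-1]$, the partition $\la$ is a $k$-core. Let $\mu$
consist of the following parts, arranged in decreasing order:
\begin{itemize}
\item a \emph{launch part} $Q_j-j$ for each $j=0,\ldots,N-1$;
\item the part $k$;
\item an \emph{edge part} $\delta_eB^4+(\nu(v)-\nu(u))B^3+B^2$ for each edge $e=uv$.
\end{itemize}
The edge part of $e=uv$ carries $[u,a]$ to $[v,a+c_e]$. By~\eqref{eq:height}, it lies
strictly between $0$ and $k$. The launch parts belonging to left sites and to the
sites $[v,-1]$ exceed $k$, because all heights are at least $15$. No launch part
equals $k$.

A configuration gives an assignment, which we call its \emph{standard assignment}.
Bead $j$ takes the launch part $Q_j-j$. If $Q_j=[u,a]$ is a left site, the bead also
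takes the part of the edge with level $a$ at $u$, and it takes $k$ if this edge is
marked. By~\eqref{eq:level}, the beads end on all the targets. Since configurations
exist, $|\mu|=|\la|$. Thus $(\la,\mu,k)$ is a core triple of polynomial size.

A right-extreme configuration also gives a \emph{modified assignment}. Let $v$ be the
right node of its marked edge. Transfer the part $k$ to the bead launched to $[v,-1]$.
That bead now ends at $[v,0]$, and the bead with the marked edge ends at $[v,-1]$.

\begin{lemma}\label{lem:assign}
Every assignment is either standard or modified. Those with no collision, in the
order $\mu$, are the standard assignments of left-extreme configurations and all the
modified assignments.
\end{lemma}
\begin{proof}
For each bead, its starting position plus the sum of its parts equals a target. Write
this equation as $\sum_{i=0}^4 d_iB^i=0$ by collecting the coefficients displayed
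above. The choice of $B$ ensures that $|d_i|<B$ for $i\leq3$, so every $d_i$ is $0$.

The equation $d_1=0$ says that bead $j$ takes exactly one launch part, and $d_0=0$
says that this part is $Q_j-j$. Since every target has $\epsilon=1$, the equation
$d_2=0$ says that the bead takes one edge part if $Q_j$ is a left site, and none if
$Q_j$ is a tower site. Suppose that a bead launched to $[u',a]$ takes the part of
$e=uv$ and ends at $[v',b]$. Then $d_3=0$ gives $\nu(u')+\nu(v)=\nu(u)+\nu(v')$. Left
and right nodes are distinct, so $u'=u$ and $v'=v$.

If $k$ goes to a bead launched to a left site, then all the tower beads stay on their
sites. The other beads fill the right sites, and the assignment is standard.
Otherwise, $k$ moves a tower bead from $[v,a]$ to $[v,a+1]$. The other tower beads do
not move, so $a=-1$. Some bead with an edge part must then end at $[v,-1]$, and the
assignment is modified.

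In the order $\mu$, the beads that take more than one part are launched first. Then
$k$ is applied, and then the edge parts. The small launch parts, whenever they are
applied, lead to tower sites that no other bead visits. The edge parts lead to
distinct targets, which are empty at that time. So only the jump by $k$ can cause a
collision. In a standard assignment this jump goes from $[u,a]$ to $[u,a+1]$, and it
causes a collision exactly when $a+1<\deg(u)$. In a modified assignment it goes to the
empty site $[v,0]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Lemmas~\ref{lem:deriv}, \ref{lem:network}, \ref{lem:levels}
and~\ref{lem:assign} in turn. The set $\rht(\la,\mu)$ consists of the modified
assignments. These correspond to the right-extreme configurations, hence to the final
positions, hence to the solutions $x$ of the last formula, and hence to the sources
and sinks. Each correspondence is computable in polynomial time in both directions.

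A standard assignment fixes the tower sites and sends the left sites to the right
sites by way of the edges. Its sign is therefore a constant times the product of the
signs of the bijections at the nodes, which is the sign of the configuration. The
modified assignment differs from it by one transposition. So the tableau for $x$ has
sign $(-1)^{|x|}$ times a constant. By Lemma~\ref{lem:deriv}, this sign separates the
sources from the sinks. \qed

\section{Application 1: Cancellation on Cores}\label{sec:app1}

Let \textsc{Opposite Tableau} be the following search problem: given a core triple
$(\la,\mu,k)$ and $T\in\rht(\la,\mu)$, find $T'\in\rht(\la,\mu)$ with
$\sgn(T')=-\sgn(T)$. A solution exists by~\eqref{eq:core}.

\begin{theorem}\label{thm:ppads}
\textsc{Opposite Tableau} is $\PPADS$-complete. Therefore, unless $\PPADS=\FP$, no
polynomial-time algorithm computes sign-reversing involutions
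proving~\eqref{eq:core}.
\end{theorem}
\begin{proof}
Given an instance of \textsc{Sink}, apply Theorem~\ref{thm:main} and let $T$ be the
tableau of the source $0$. Any tableau of the opposite sign yields a sink. So the
problem is $\PPADS$-hard.

For membership, form a directed graph on the assignments. Draw an arc from $\omega$ to
$\iota_{\mu^\circ}(\omega)$ if $\omega$ has the sign of $T$. Draw an arc from $\omega$ to
$\iota_\mu(\omega)$ if $\omega$ has the other sign and is not fixed by $\iota_\mu$. Since
$\iota_{\mu^\circ}$ has no fixed points, the sources are the tableaux with the sign of
$T$, and the sinks are the tableaux with the other sign. Encode assignments as bit
strings with $T$ encoded by $0$, and put a loop at every string that is not an
encoding. This is an instance of \textsc{Sink}.
\end{proof}

\begin{remark}
Some hypothesis is unavoidable at present. If all $\#\mathsf{P}$ functions could be
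computed in polynomial time, one could compute the lexicographic rank of a tableau
among those of its sign, and then match tableaux of equal rank.
\end{remark}

\section{Application 2: The Sorting Condition and Orthogonality}\label{sec:app2}

A \emph{bijective proof} of~\eqref{eq:sort} is a sign-reversing involution without fixed
points on the disjoint union of $\rht(\la,\al)$ and $\rht(\la,\be)$, where the signs in
the second set are negated.

\begin{corollary}\label{cor:sort}
Unless $\PPADS=\FP$, the sorting condition~\eqref{eq:sort} has no polynomial-time
bijective proof. This holds even if $\al$ is a partition and $\be$ is obtained by
moving one part to the end.
\end{corollary}
\begin{proof}
Take $\al=\mu$ and $\be=\mu^\circ$ for a core triple. Then $\rht(\la,\be)$ is empty, so
the involution solves \textsc{Opposite Tableau}.
\end{proof}

Thus the rectangular inversion formula of~\cite{KL} has an efficient bijective proof,
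while the sorting condition that converts it to the square formula presumably has none.

Next let $\mu$ have a part $k\geq2$. The column orthogonality relation
$\sum_\la\chi^\la_\mu\chi^\la_{(1^n)}=0$ says that the pairs in
$\bigcup_\la\rht(\la,\mu)\times\rht(\la,(1^n))$ cancel, and White~\cite{White} proved
it bijectively. The relation remains true when the sum is restricted to the partitions
with a given $k$-core~\cite{KOR}. This refinement is called block orthogonality.

\begin{corollary}\label{cor:block}
Unless $\PPADS=\FP$, there is no polynomial-time sign-reversing involution on these
pairs that preserves the $k$-core of the shape.
\end{corollary}
\begin{proof}
If $\la$ is a $k$-core, then no other partition of $n$ has the same $k$-core. Pair a
given $T\in\rht(\la,\mu)$ with any standard tableau of shape $\la$ and apply the
involution. Standard tableaux are positive, so the first component of the result solves
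\textsc{Opposite Tableau}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:block} says nothing about involutions for the unrestricted relation
that are allowed to change the $k$-core.
\end{remark}

\section{Application 3: The Involution Principle}\label{sec:app3}

\subsection{Universality}

An \emph{instance of the involution principle} consists of circuits describing a signed
set $\Omega\subseteq\{0,1\}^m$ and two involutions $\iota,\iota'$ on $\Omega$. Each
involution has only positive fixed points and reverses the sign of every other element.
The principle concludes that $|\Fix\iota|=|\Fix\iota'|$.

\begin{theorem}\label{thm:universal}
Suppose a polynomial-time algorithm computes sign-reversing involutions
proving~\eqref{eq:core}. Then a single polynomial-time algorithm computes, for every
instance of the involution principle, a bijection $\Fix\iota\to\Fix\iota'$ and its
inverse.
\end{theorem}
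\begin{proof}
Put $\sS(\omega)=\iota'(\iota(\omega))$ if $\omega$ is positive and not fixed by $\iota$.
Put $\sP(\omega)=\iota(\iota'(\omega))$ if $\omega$ is positive and not fixed by $\iota'$.
In all other cases let $\sS$ and $\sP$ fix the input string. The sinks of
$\Gamma(\sS,\sP)$ then form the set $\Fix\iota\setminus\Fix\iota'$, and the sources form
$\Fix\iota'\setminus\Fix\iota$. Match these two sets by means of Theorem~\ref{thm:main}
and the assumed involution, and use the identity map on $\Fix\iota\cap\Fix\iota'$.
\end{proof}

\subsection{The Cost of Iteration}

For a core triple and $T\in\rht(\la,\mu)$, apply $\iota_{\mu^\circ}$ and $\iota_\mu$
alternately, starting with $\iota_{\mu^\circ}$, until a fixed point of $\iota_\mu$ is
reached. Call the result $\mcG(T)$. This is the sign-reversing involution that the
principle supplies for~\eqref{eq:core}. Our last theorem needs no hypothesis.

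\begin{theorem}\label{thm:pspace}
Evaluating $\mcG$ is $\PSPACE$-complete. Moreover, there are a constant $c>0$ and core
triples of arbitrarily large size $n$ that have exactly two tableaux, for which the
iteration takes at least $2^{n^c}$ steps.
\end{theorem}
\begin{proof}
We claim that, for the triple in Theorem~\ref{thm:main}, $\mcG$ sends each source to the
sink at the end of its path, and takes at least as many steps as the path has arcs.

On a standard assignment, $\iota_\mu$ exchanges the left level of the marked edge with the
level above it. Similarly, $\iota_{\mu^\circ}$ exchanges the right level of the marked edge
with the level below it. In each case the other edge involved becomes marked. If there is
no level below, $\iota_{\mu^\circ}$ passes to the modified assignment. The regular
configurations met during the iteration thus give a sequence of positions. In this
sequence the value of a wire can change only by way of a position where that wire is
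marked. In particular, $x_z$ changes only while the mark is in $\mcB_z$.

Let $\kappa$ be the clock wire that separates the events of Phases~1--3 from those of
Phases~4--5. While the present moment is before $\kappa$, label the position by the
contents of $V$. While it is after $\kappa$, label the position by $X$ if $s=0$ and by $Y$
if $s=1$. To pass between these ranges the mark must lie on $\kappa$. There $x$ satisfies
the formula of Phase~3, so the two labels agree.

No variable of $V$ is a pivot in Phases~1--3, and no variable of $X$ or $Y$ is a pivot in
Phases~4--5. So the label can change only when $s$ flips in Phase~5. At that moment $x$
satisfies the clauses not involving $s$ and has $e_0=e_1=1$, by Case~3 in the proof of
Lemma~\ref{lem:network}. Hence $X\to Y$ is an arc. The labels therefore trace a walk along
the arcs of $\Gamma(\sS,\sP)$, in either direction. It starts at the given source, and it
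ends at a sink because $\mcG$ reverses signs. This proves the claim.

Finding the other end of the path that starts at a given source is
$\PSPACE$-complete~\cite{Pap,GPS}, and the iteration clearly runs in polynomial space. For
the last assertion, read bit strings as integers and take $\sS(i)=\min(i+1,2^m-1)$ and
$\sP(i)=\max(i-1,0)$. The graph is a single path with $2^m-1$ arcs, and $n$ is bounded by a
polynomial in $m$.
\end{proof}

\end{document}
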